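\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\D}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the weak type $(1,1)$ bound]
{A short proof of the weak type $(1,1)$ bound for Riesz transforms of elliptic operators in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L=-\sum_{i,j}a_{ij}D_iD_j$ be uniformly elliptic with smooth real coefficients, and suppose that its global non-negative adjoint solution $W$ is an $A_2$ weight. Song and Zhang showed that $\nabla L^{-1/2}$ is of weak type $(1,1)$ for the measure $W\,dx$. We deduce their theorem from the $L^2_W$ square root estimate by solving one equation, $(\sqrt L+\eps)u+\tanh(u/\eps)=f$, with the contraction principle and taking two inner products. No kernel estimate, $L^1$ semigroup theory or obstacle problem is used.
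\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the endpoint estimate for the Riesz transforms of the operator
\[
Lu=-\sum_{i,j=1}^n a_{ij}D_iD_ju \qquad\text{on }\Rn .
\]
The matrix $A=(a_{ij}(x))$ is smooth, real and symmetric, and for some $\lambda>0$,
\begin{equation}\label{elliptic}
A(x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A(x)\xi\cdot\zeta|\le\lambda^{-1}|\xi||\zeta|
\qquad(x,\xi,\zeta\in\Rn).
\end{equation}

The measure adapted to $L$ is $W\,dx$, where $W$ is Escauriaza's \emph{global non-negative adjoint solution} \cite{E}. This is the function $W\ge0$ with mean $1$ on the unit ball that satisfies $L^*W=0$, that is,
\begin{equation}\label{adjoint}
\int_{\Rn}L\phi\;W\,dx=0\qquad\text{for all }\phi\in C_c^\infty(\Rn).
\end{equation}
We assume throughout that $W$ belongs to the Muckenhoupt class $A_2$. This holds, for example, when the coefficients have small BMO norm (see \cite{EHH}). Put $L^p_W=L^p(\Rn,W\,dx)$ and
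\[
H^1_W=\{u\in L^2_W:\nabla u\in L^2_W\},\qquad \D(L)=\{u\in L^2_W: Lu\in L^2_W\}.
\]
The $L^2_W$ theory is due to Escauriaza, Hidalgo-Palencia and Hofmann.

\begin{theorem}[\cite{EHH}]\label{kato}
Under these assumptions $L$ is m-accretive on $L^2_W$, its square root has domain $\D(\sqrt L)=H^1_W$, and $\|\sqrt Lu\|_{L^2_W}\approx\|\nabla u\|_{L^2_W}$. In particular,
\begin{equation}\label{K}
\|\nabla u\|_{L^2_W}\le K\|\sqrt Lu\|_{L^2_W}\qquad(u\in H^1_W),
\end{equation}
where $K$ depends only on $n$, $\lambda$ and $[W]_{A_2}$.
\end{theorem}

Starting from Theorem \ref{kato}, Song and Zhang \cite{SZ} obtained the following result, with an unspecified constant $C(n,\lambda,[W]_{A_2})$. We prove it again from the same starting point.

\begin{theorem}\label{main}
Let $L$ have smooth real coefficients satisfying \eqref{elliptic}, and let $W\in A_2$. Then for all $f\in L^1_W$ and $\alpha>0$,
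\begin{equation}\label{weak}
W\big(\{|\nabla L^{-1/2}f|>\alpha\}\big)\le\frac C\alpha\int_{\Rn}|f|\,W\,dx,
\end{equation}
with $C=2K$ for real $f$ and $C=2\sqrt2\,K$ for complex $f$. Consequently $\nabla L^{-1/2}$ is bounded on $L^p_W$ for $1<p\le2$.
\end{theorem}

Let us describe the earlier methods. The proof in \cite{SZ} follows Coulhon--Duong \cite{CD} and Duong--McIntosh \cite{DMc}. It combines Gaussian bounds for the heat kernel and its time derivative, a weighted estimate for its gradient, the Calder\'on--Zygmund decomposition and a maximal function argument.

A second method was introduced by Ouyang, Spector and Stockdale \cite{OSS} for $L=-\Delta$. They solve an obstacle problem to write $f=g+\sqrt Lu$, where $g$ is bounded and $u$, hence also $\nabla u$, vanishes outside a set of controlled measure. Chen, Jiang, Li and Li \cite{CJLL} extended this to complete manifolds, using a shifted square root. Versions without self-adjointness are due to Ouhabaz \cite{O} and to Ba\~nuelos, Hormozi and Volberg \cite{BHV}, who trace the decomposition back to Br\'ezis and Strauss \cite{BS}. These last two papers are the closest to ours. Indeed, once one checks that $e^{-t\sqrt L}$ is a positive contraction semigroup on $L^1_W$, \cite[Theorem 2.1 and \S3.2]{BHV} yields \eqref{weak} with $C=2K$, so we claim no novelty for the constant. In that argument a regularized equation is solved by a fixed point in $L^1\cap L^2$. One then proves that the potentials converge strongly, extracts a weak limit of the bounded parts, and passes the mass bound and the obstacle condition to the limit.

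Our proof stops at the regularized equation and stays in $L^2_W$. We solve
\begin{equation}\label{eq}
f=g+(\sqrt L+\eps)u,\qquad g=\tanh(u/\eps).
\end{equation}
Pairing \eqref{eq} with $g$ gives $\|g\|_{L^2_W}^2\le\|f\|_{L^1_W}$. The key step is to apply $\sqrt L$ to \eqref{eq} and pair with $g$ once more. This brings in the differential operator $L$ itself, and the chain rule gives
\begin{equation}\label{key}
\int_{\Rn}(1-g^2)|\nabla u|^2\,W\,dx=O(\eps).
\end{equation}
The weights $g^2$ and $1-g^2$ then take the place of the exceptional set and its complement. No convergence of $u$ or $g$ is needed, because $\eps$ tends to $0$ only in a numerical inequality.

The idea of splitting $f$ into a bounded function and a term $\sqrt Lu$ comes from \cite{OSS}. Smooth penalization is classical \cite[Chapter IV]{KS}. The resolvent fixed point and the first pairing are in the manner of \cite{BS,BHV}, and the monotonicity argument for \eqref{Spos} below is a standard device for monotone operators \cite{B}. What we add, and have not seen elsewhere, is the use of \eqref{key} in place of the solution of the obstacle problem.

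Section 2 collects basic facts about $\sqrt L$ and a chain rule identity. Section 3 treats equation \eqref{eq}, and Section 4 proves Theorem \ref{main}.

\section{Notation and preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p_W$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2_W$, $W(E)=\int_EW\,dx$, and $S=\sqrt L$. The square root of any m-accretive operator has the following properties \cite[Chapter V, \S3.11]{K}.

\smallskip
(i) $S$ is m-accretive: $\operatorname{Re}\langle Sv,v\rangle\ge0$ for $v\in\D(S)$, and $S+t$ has an inverse of norm at most $1/t$ for each $t>0$.

(ii) $S^2=L$, with equality of domains, and $\D(L)$ is a core for $S$.

(iii) For $u\in\D(L)$ one has the norm convergent integral
\[
Su=\frac1\pi\int_0^\infty(t+L)^{-1}Lu\,\frac{dt}{\sqrt t}.
\]

By \eqref{K}, the null space of $S$ consists of constants, and it is trivial because $W(\Rn)=\infty$ for an $A_2$ weight. An injective m-accretive operator on a Hilbert space has dense range \cite[Proposition 2.1.1]{H}. The Riesz transform $T=\nabla L^{-1/2}$ is the bounded extension to $L^2_W$ of the map $Sv\mapsto\nabla v$, and $\|T\|\le K$. The operators $T_\eps=\nabla(S+\eps)^{-1}$, $\eps>0$, satisfy
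\begin{equation}\label{shift}
\|T_\eps f\|_2\le K\|f\|_2,\qquad \lim_{\eps\to0}\|Tf-T_\eps f\|_2=0\qquad(f\in L^2_W).
\end{equation}
The bound follows from \eqref{K}, since $\|Sv\|_2\le\|(S+\eps)v\|_2$ by (i). It then suffices to check the limit for $f=Sv$, and in that case $Tf-T_\eps f=\eps T_\eps v\to0$.

Since $A$ is real, (ii) and (iii) show that all these operators preserve real-valued functions. From now until the end of Section 4, functions are real-valued unless stated otherwise.

The equation $L^*W=0$ enters through the next lemma.

\begin{lemma}\label{chain}
For every $u\in\D(L)$,
\begin{align}
\langle Lu,\tanh u\rangle&=\int_{\Rn}(1-\tanh^2u)\,A\nabla u\cdot\nabla u\;W\,dx,\label{Lpos}\\
\langle Su,\tanh u\rangle&\ge0.\label{Spos}
\end{align}
\end{lemma}

\begin{proof}
As $A$ is smooth, $W$ is smooth by elliptic regularity and strictly positive by the strong maximum principle. Hence $u,Lu\in L^2_{\rm loc}$, and $u\in H^2_{\rm loc}$ by interior regularity. So $w=\log\cosh u$ has locally integrable derivatives up to order two, and
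\[
\nabla w=(\tanh u)\nabla u,\qquad Lw=(\tanh u)Lu-(1-\tanh^2u)\,A\nabla u\cdot\nabla u .
\]
We have $0\le w\le u^2$, $|\tanh u|\le|u|$ and $u\in\D(L)\subset H^1_W$. Therefore $w$, $\nabla w$ and $Lw$ belong to $L^1_W$. Let $\varphi_R=\varphi(\cdot/R)$, where $\varphi\in C_c^\infty$ equals $1$ near the origin. By mollification, \eqref{adjoint} holds for $\phi=\varphi_Rw$:
\[
\int_{\Rn}\big(\varphi_RLw-2A\nabla\varphi_R\cdot\nabla w+wL\varphi_R\big)W\,dx=0 .
\]
The last two terms contribute $O(1/R)$ as $R\to\infty$. Thus $\int Lw\,W\,dx=0$, which is \eqref{Lpos}.

For $t>0$ put $v=t(t+L)^{-1}u\in\D(L)$, so that $(t+L)^{-1}Lu=u-v=t^{-1}Lv$. Since $\tanh$ is increasing, \eqref{Lpos} for $v$ gives
\[
\langle u-v,\tanh u\rangle\ge\langle u-v,\tanh v\rangle=t^{-1}\langle Lv,\tanh v\rangle\ge0 .
\]
Integrating in $t$ and using (iii), we get \eqref{Spos}.
\end{proof}

\section{Two estimates for a semilinear equation}

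This section contains the main step of the proof.

\begin{proposition}\label{prop}
Let $f\in C_c^\infty(\Rn)$ and $\eps>0$. There is $u\in\D(L)$ such that, with $g=\tanh(u/\eps)$,
\begin{equation}\label{dec}
f=g+(S+\eps)u .
\end{equation}
Moreover,
\begin{align}
\|g\|_2^2&\le\|f\|_1,\label{est1}\\
\int_{\Rn}(1-g^2)|\nabla u|^2\,W\,dx&\le\frac\eps\lambda\,\|Sf\|_2\,\|f\|_1^{1/2}.\label{est2}
\end{align}
\end{proposition}

\begin{proof}
The function $s-\tanh s$ is $1$-Lipschitz and vanishes at $0$. By (i), the map
\[
u\longmapsto\big(S+\eps+\eps^{-1}\big)^{-1}\big(f+u/\eps-\tanh(u/\eps)\big)
\]
is therefore a contraction of real $L^2_W$, with constant $(1+\eps^2)^{-1}$. Its fixed point $u$ lies in $\D(S)$ and solves \eqref{dec}.

Since $\D(S)=H^1_W$, the chain rule gives $g\in\D(S)$. Hence $Su=f-g-\eps u\in\D(S)$. By (ii), $u\in\D(L)$ and
\begin{equation}\label{dec2}
Sf=Sg+Lu+\eps Su .
\end{equation}
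Now pair \eqref{dec} and \eqref{dec2} with $g$:
\begin{align*}
\langle f,g\rangle&=\|g\|_2^2+\langle Su,g\rangle+\eps\langle u,g\rangle,\\
\langle Sf,g\rangle&=\langle Sg,g\rangle+\langle Lu,g\rangle+\eps\langle Su,g\rangle .
\end{align*}
Every term on the right is non-negative, by $ug\ge0$, by (i), and by Lemma \ref{chain} applied to $u/\eps$. As $|g|\le1$, the first line gives \eqref{est1}. By \eqref{elliptic}, \eqref{Lpos} for $u/\eps$, and the second line,
\[
\lambda\int_{\Rn}(1-g^2)|\nabla u|^2\,W\,dx\le\eps\langle Lu,g\rangle\le\eps\langle Sf,g\rangle\le\eps\|Sf\|_2\|g\|_2 .
\]
With \eqref{est1}, this proves \eqref{est2}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a real $f\in C_c^\infty(\Rn)$, and for $\eps>0$ take $u$ and $g$ from Proposition \ref{prop}. Applying $T_\eps$ to \eqref{dec}, we find
\[
Tf=T_\eps g+\nabla u+(Tf-T_\eps f).
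\]
Multiply by $\sqrt{1-g^2}\le1$ and use \eqref{shift}, \eqref{est1} and \eqref{est2}. This gives
\[
\big\|\sqrt{1-g^2}\;Tf\big\|_2\le K\|f\|_1^{1/2}+o(1)\qquad(\eps\to0).
\]
The minimum of two numbers is at most any convex combination of them, so
\begin{align*}
\int_{\Rn}\min\{K^2,|Tf|^2\}\,W\,dx
&\le\int_{\Rn}\big(g^2K^2+(1-g^2)|Tf|^2\big)W\,dx\\
&\le2K^2\|f\|_1+o(1).
\end{align*}
The left side does not depend on $\eps$. Letting $\eps\to0$, and then replacing $f$ by $Kf/\alpha$, we obtain
\begin{equation}\label{trunc}
\int_{\Rn}\min\{\alpha^2,|Tf|^2\}\,W\,dx\le2K\alpha\|f\|_1\qquad(\alpha>0).
\end{equation}
The integral is at least $\alpha^2W(\{|Tf|>\alpha\})$, so \eqref{weak} holds for this $f$.

The rest is routine. Any real $f\in L^1_W\cap L^2_W$ is a limit of $C_c^\infty$ functions in both norms, so \eqref{trunc} holds for it. If $f=f_1+if_2$ with $f_1,f_2$ real, then $|Tf|^2=|Tf_1|^2+|Tf_2|^2$ and $|f_1|+|f_2|\le\sqrt2\,|f|$. Adding the estimates for $f_1$ and $f_2$ gives \eqref{trunc}, and hence \eqref{weak}, with $2\sqrt2\,K$ in place of $2K$.

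For general $f\in L^1_W$, choose $f_k\in L^1_W\cap L^2_W$ tending to $f$ in $L^1_W$. By \eqref{weak}, $Tf_k$ converges in measure to a limit independent of the sequence. This limit defines $Tf$, and it satisfies \eqref{weak} by Fatou's lemma along an a.e.\ convergent subsequence. Finally, the Marcinkiewicz theorem, applied with \eqref{weak} and the $L^2_W$ bound, shows that $T$ is bounded on $L^p_W$ for $1<p\le2$.
\end{proof}

\begin{remark}
(i) The constant depends on $n$, $\lambda$ and $[W]_{A_2}$ only through $K$. For $L=-\Delta$ we have $W=1$ and $K=1$, and the argument recovers the dimension-free constant $2$ of \cite{OSS} for real functions.

(ii) Estimate \eqref{est2} uses the chain rule for $S^2=L$ and, qualitatively, the inclusion $H^1_W\subset\D(S)$ from Theorem \ref{kato}. The argument is thus specific to square roots of diffusion operators. It does not replace the decomposition of \cite{BHV} in its other applications.
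\end{remark}

\end{document}
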